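\documentstyle[preprint,aps,tighten]{revtex}

\begin{document}
\draft

\title{Quantization of the Hall Conductance from Incompressibility Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
These notes show what a jump in the chemical potential implies for the
equilibrium Hall conductance of interacting electrons when no spectral gap
is assumed. For electrons in the continuum, with arbitrary Landau level
mixing and smooth disorder, a jump at a single magnetic field forces the
conductance to be exactly $\nu e^2/h$. At any temperature the
field-averaged deviation from this value is at most a constant times the
square root of the mean compressibility. The filling factor cannot change
while the jump persists, even if the neutral gap closes. Over all fields,
the filling factors at which the Coulomb gas has an energy cusp form a set
of Hausdorff dimension at most $1/2$. Corresponding results are given for
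lattice electrons.
\end{abstract}

\narrowtext

\section{What does incompressibility imply?}

An electron system is incompressible when its chemical potential $\mu$
jumps as a function of the density $n$. Equivalently, $n$ is constant over
an interval of $\mu$, which I will call a {\em density plateau}.
MacDonald's lectures~\cite{macd} base the quantum Hall effect on this
property. Following Widom and St\v{r}eda~\cite{streda}, the equilibrium
edge current is identified with $c$ times the magnetization per unit area
$M$, and a Maxwell relation gives
\begin{equation}
\frac{\delta I}{\delta\mu}=c\,\frac{\partial M}{\partial\mu}
=c\,\frac{\partial n}{\partial B}.
\label{eq:streda}
\end{equation}

Eq.~(\ref{eq:streda}) does not determine $\partial n/\partial B$. For pure
$1/r$ interactions within one Landau level, dimensional analysis places
each jump at a fixed filling factor $\nu=n\Phi_0/B$, where $\Phi_0=hc/e$.
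Landau level mixing, screening and disorder introduce other scales, and the
argument does not prevent the position of the jump from drifting with them.
It also presumes that the second derivatives exist, and it gives no error
estimate when the compressibility is small but not zero.

The general theorems on interacting electrons start from a different
hypothesis. Building on the topological approach~\cite{ntw}, Hastings and
Michalakis~\cite{hm} and Bachmann {\em et al.}~\cite{bbdf} proved integer
and rational quantization of the Kubo conductance. They consider lattice
systems on a torus and require a size-independent gap to {\em all}
excitations above the ground state sector. Such gaps have recently been
established for the hard-core model~\cite{gap} and for the bosonic
Moore-Read model~\cite{seidel}, but not for the Coulomb problem. A neutral
gap is known to suppress the charge susceptibility~\cite{watanabe}. The
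converse is not expected to hold, since quantum Hall ferromagnets combine a
charge gap with Goldstone modes~\cite{sondhi}.

Here I assume only a property of the bulk equation of state. There are
three main results.
\begin{enumerate}
\item In a smooth, statistically homogeneous medium, both derivatives in
Eq.~(\ref{eq:streda}) exist on any density plateau and equal $\nu/\Phi_0$.
The field dependence of the incompressible density, which is a hypothesis
in Ref.~\cite{macd}, is automatic.
\item Without any assumption of incompressibility, and at any temperature,
the deviation from this value is bounded in terms of the compressibility.
\item In the continuum or on a lattice, the incompressible density is
unchanged by any deformation along which the plateau survives.
\end{enumerate}
The third result has an elementary finite-size counterpart: if the ground
state particle number of a finite sample stays unique, it cannot change,
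because it is an integer. That argument fails once a single charged state
enters the gap. A density plateau allows any number of such states which is
small compared to the area, whether they lie at the edge or in the bulk.

The proofs combine two old ideas. One is the rescaling of coordinates used
to derive the virial pressure~\cite{green}. The other is the restriction
which convexity places on line segments in a convex
surface~\cite{elr,pz}. I am not aware of an earlier use of them for the
results above.

\section{Interacting Electrons in a Magnetic Field}

\subsection{Regular parameters}
\label{sec:regular}

Let $H(\lambda)$ be a number-conserving Hamiltonian for a sample of size
$A$, depending on a real parameter $\lambda$. At temperature $T\ge 0$
define the pressure by
\begin{equation}
p(\mu,\lambda)=\limsup_{A\to\infty}\frac{1}{A}\,{\rm E}\,
\sup_\Gamma\big\{TS(\Gamma)-\langle H(\lambda)-\mu N\rangle_\Gamma\big\}.
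\label{eq:p}
\end{equation}
Here $\Gamma$ runs over density matrices on Fock space, $S$ is the entropy
and ${\rm E}$ is the average over disorder, if any. The pressure is convex
in $\mu$, and its slope is the density. A density plateau is an open
interval on which $p$ is affine in $\mu$.

I call $\lambda$ {\em regular} if $p$ is finite and continuous and if, on
each compact rectangle, $p+C\lambda^2$ is a jointly convex function of
$(\mu,\lambda)$ for some $C$. A coupling which enters $H$ linearly is
regular on any open interval where $p$ is finite, because
Eq.~(\ref{eq:p}) is then an upper limit of convex functions. For other
parameters we use the following criterion.

{\em Suppose that $p$ is finite. Suppose also that for each $\lambda$ in a
compact range there is an operator $Y$ with $\pm H'(\lambda')\le Y$ and
$H''(\lambda')\le Y$ for all $\lambda'$ in that range. If
${\rm E}\langle Y\rangle\le 2CA$ in the optimizing states at
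$(\mu,\lambda)$, uniformly on compact rectangles, then $\lambda$ is
regular.}

To see this let
$(\mu,\lambda)=\theta(\mu_1,\lambda_1)+(1-\theta)(\mu_2,\lambda_2)$ with
$0<\theta<1$. Taylor's formula gives
\begin{equation}
\theta H(\lambda_1)+(1-\theta)H(\lambda_2)\le H(\lambda)
+\frac{1}{2}\theta(1-\theta)(\lambda_1-\lambda_2)^2\,Y.
\end{equation}
Use the optimizing state at $(\mu,\lambda)$, or an optimizing sequence, as
a trial state at the other two points. Then
\begin{equation}
p(\mu,\lambda)\le\theta p(\mu_1,\lambda_1)+(1-\theta)p(\mu_2,\lambda_2)
+C\theta(1-\theta)(\lambda_1-\lambda_2)^2,
\end{equation}
which is the convexity of $p+C\lambda^2$. The same trial state and the
bound on $H'$ show that $p$ is locally Lipschitz in $\lambda$. Since $p$ is
convex in $\mu$, it is continuous.

For lattice electrons with bounded finite-range couplings which depend
smoothly on $\lambda$, we can take $Y$ to be a constant times $A$. A
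uniform magnetic field is not a parameter of this kind, because its vector
potential grows with the size of the sample.

\subsection{The continuum model}
\label{sec:model}

Consider spin-polarized electrons in a square with hard walls, with all
Landau levels retained:
\begin{equation}
H=\sum_i\left[\frac{\vec\pi_i^{\,2}}{2m^*}+V(\vec r_i)\right]
+\sum_{i<j}v(|\vec r_i-\vec r_j|).
\label{eq:h}
\end{equation}
I assume that $v\ge0$ is twice continuously differentiable for $r>0$ and
that, with $r$ measured in any fixed unit,
\begin{equation}
r|v'(r)|+r^2|v''(r)|\le Cu(r),\qquad u(r)\equiv v(r)+(1+r)^{-3}.
\label{eq:v}
\end{equation}
This includes the Coulomb interaction screened by a gate and every smooth
repulsion of finite range. There is no restriction on the strength of $v$.

The disorder potential is a smooth function of a Gaussian field,
\begin{equation}
V(\vec r)=F\left(\int k(\vec r-\vec r\,')\,dW(\vec r\,')\right).
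\label{eq:dis}
\end{equation}
Here $dW$ is white noise, $k$ is a real Schwartz function, and $F$ has
bounded continuous first and second derivatives. This covers the clean
system, Gaussian disorder of any strength, and a class of bounded
potentials.

Let $\ell=(\hbar c/eB)^{1/2}$ and let the square contain $N_\phi$ flux
quanta. I write $P(\mu,\ell)$ for Eq.~(\ref{eq:p}) with $A=N_\phi$. The
pressure per unit area is $BP/\Phi_0$, and its field derivative is $M$, so
\begin{equation}
\nu=\frac{\partial P}{\partial\mu},\qquad
\Phi_0M=P-\frac{\ell}{2}\,\frac{\partial P}{\partial\ell}.
\label{eq:m}
\end{equation}
As in Ref.~\cite{macd}, the Hall conductance is defined by the difference
between the equilibrium currents $cM$ of two edges held at chemical
potentials $\mu_1<\mu_2$. In units of $e^2/h$ it is
\begin{equation}
\sigma(B)=\Phi_0\,\frac{M(\mu_2,B)-M(\mu_1,B)}{\mu_2-\mu_1}.
\label{eq:sigma}
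\end{equation}

\subsection{The magnetic length is a regular parameter}
\label{sec:scaling}

{\em For the model just defined, $\ell$ is a regular parameter of $P$.}

Restrict $\mu$, $\ell>0$ and $T\ge0$ to compact intervals. The positive
constants below depend only on these intervals and on the model.

The substitution $\vec r=\ell\vec x$ makes both the square and the vector
potential independent of $\ell$. The kinetic energy becomes
$\hbar\omega_cK$, where $\hbar\omega_c=\hbar^2/m^*\ell^2$ and $K$ is the
kinetic energy in unit field. The random function $V(\ell\vec x)$ has the
same distribution as
\begin{equation}
V_\ell(\vec x)=F(g_\ell(\vec x)),\qquad
g_\ell(\vec x)=\int\ell\,k\big(\ell(\vec x-\vec x\,')\big)\,dW(\vec x\,'),
\end{equation}
because the underlying Gaussian fields have the same covariance. We may
therefore compute $P$ from
\begin{equation}
H(\ell)=\hbar\omega_cK+\sum_iV_\ell(\vec x_i)+\sum_{i<j}v(\ell x_{ij}).
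\end{equation}
The point of this replacement is that the $\ell$-derivatives of $V_\ell$
are stationary random fields, whereas those of $V(\ell\vec x)$ grow with
$|\vec x|$. Set
\begin{equation}
Z(\vec x)=1+\sup_\ell\big(|V_\ell|+|\partial_\ell V_\ell|
+|\partial_\ell^2V_\ell|\big).
\end{equation}
All $\ell$-derivatives of $g_\ell$ are Gaussian with bounded variance. The
supremum of each is bounded by its value at an endpoint plus the integral
of the absolute value of the next derivative. Hence ${\rm E}Z^2<\infty$.

We compare the derivatives of $H$ with
\begin{equation}
X=K+\sum_iZ(\vec x_i)+\sum_{i<j}v(\ell x_{ij}).
\end{equation}
Divide the plane into unit cells with occupation numbers $N_\alpha$. In
each cell the vector potential can be gauged to be bounded, and the
Neumann eigenvalues grow linearly with their index. The Pauli principle
then gives $\sum_\alpha N_\alpha^2\le C(K+N)$, so that
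\begin{equation}
\sum_{i<j}(1+x_{ij})^{-3}\le C\sum_\alpha N_\alpha^2\le C(K+N).
\label{eq:cells}
\end{equation}
Eq.~(\ref{eq:v}) implies $r|u'|\le Cu$, and hence
$u(\ell'x)\le Cu(\ell x)$. Together with Eq.~(\ref{eq:cells}) this shows
that $\pm H'(\ell')$ and $H''(\ell')$ are bounded above by $CX$.

It remains to bound $\langle X\rangle$. For a small constant $\eta>0$,
\begin{equation}
H(\ell)-\mu N\ge\eta X
+\Big[\frac{\hbar\omega_c}{4}K-C\sum_iZ(\vec x_i)\Big]
+\frac{\hbar\omega_c}{4}K.
\end{equation}
The two-dimensional Lieb-Thirring inequality~\cite{ls} states that the
negative eigenvalues of $(-i\vec\nabla+\vec a)^2-w$ sum to at least
$-C\int w_+^2$, for any vector potential $\vec a$. The bracket is therefore
at least $-C\int Z^2$, where the integral is over the square. The last term
controls the entropy. If $K_1$ is the one-particle kinetic energy, the free
Fermi gas formula and the diamagnetic bound on the heat kernel give
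\begin{equation}
TS-\frac{\hbar\omega_c}{4}\langle K\rangle
\le T\,{\rm Tr}\,e^{-\hbar\omega_cK_1/4T}\le CN_\phi .
\end{equation}
Thus every state satisfies
\begin{equation}
TS-\langle H-\mu N\rangle\le C\int Z^2-\eta\langle X\rangle .
\label{eq:apriori}
\end{equation}
The left side vanishes for the vacuum, so we need only consider states for
which it is non-negative. Eq.~(\ref{eq:apriori}) then gives $0\le P\le C$
and ${\rm E}\langle X\rangle\le CN_\phi$. The criterion of
Sec.~\ref{sec:regular} applies with $Y=CX$, which completes the proof.

\section{Useful Properties of Convex Functions}
\label{sec:convex}

Let $f(\mu,\lambda)$ be convex in a neighborhood of a rectangle
$[a,b]\times L$. Write $\Delta=b-a$, let $\Lambda$ be the length of $L$,
and let $U/2>0$ be a Lipschitz constant of $f$ in $\lambda$ near the
rectangle. In the applications $f=p+C\lambda^2$. The added term affects
neither the density nor differences between two chemical potentials.

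\noindent{\em One Flat Segment}

{\em If $f(\cdot,\lambda_0)$ is affine on $(a,b)$ with slope $n_0$, then
each one-sided derivative $\partial_\lambda^\pm f(\mu,\lambda_0)$ is
independent of $\mu\in(a,b)$. For these $\mu$,}
\begin{equation}
\partial_\mu^\pm f(\mu,\lambda_0+s)=n_0+o(s).
\label{eq:littleo}
\end{equation}

The quotient $q_s(\mu)=[f(\mu,\lambda_0+s)-f(\mu,\lambda_0)]/|s|$ is convex
on $(a,b)$, since the subtracted function is affine. It has a finite limit
$q(\mu)$ as $s\to0$ from either fixed side. Given $\mu$ and $\mu'$ in
$(a,b)$, we can write $\mu=\theta\mu'+(1-\theta)\mu''$ with
$\mu''\in(a,b)$ and $0<\theta<1$. Convexity gives
\begin{equation}
f(\mu,\lambda_0+\theta s)\le\theta f(\mu',\lambda_0+s)
+(1-\theta)f(\mu'',\lambda_0),
\end{equation}
that is, $q_{\theta s}(\mu)\le q_s(\mu')$. Hence $q(\mu)\le q(\mu')$, and by
symmetry $q$ is constant. When convex functions converge pointwise to a
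constant on an open interval, their one-sided derivatives tend to zero.
This is Eq.~(\ref{eq:littleo}).

\noindent{\em Two Flat Segments}

Suppose that $f$ is affine on $[a,b]$ at $\lambda_1<\lambda_2$, with slopes
$n_1$ and $n_2$. We have just seen that
$y_i=\partial_\lambda^+f(\mu,\lambda_i)$ does not depend on $\mu\in(a,b)$.
Convexity in $\lambda$ gives
\begin{equation}
y_1\le\frac{f(\mu,\lambda_2)-f(\mu,\lambda_1)}{\lambda_2-\lambda_1}\le y_2 .
\end{equation}
The numerator is affine in $\mu$ with slope $n_2-n_1$. It follows that
\begin{equation}
|n_2-n_1|\,\Delta\le(\lambda_2-\lambda_1)(y_2-y_1).
\label{eq:two}
\end{equation}

\noindent{\em All Flat Segments}

{\em The slopes of all the flat segments at fixed $\lambda$ form a set of
Hausdorff dimension at most $1/2$.}

First consider segments which contain $[a,b]$. The function
$y(\lambda)=\partial_\lambda^+f((a+b)/2,\lambda)$ is non-decreasing, and its
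graph lies in a rectangle with sides $\Lambda$ and $U$. Divide this
rectangle into $j\times j$ equal half-open cells. The graph meets at most
$2j$ of them. By Eq.~(\ref{eq:two}), slopes belonging to one cell differ by
at most $\Lambda U/j^2\Delta$. The slopes are therefore covered by $2j$
intervals of that length. The sum of the square roots of the lengths is
$2(\Lambda U/\Delta)^{1/2}$ for every $j$, so the half-dimensional
Hausdorff measure is finite. A countable union over rectangles with
rational corners proves the statement.

Results of this kind are known in convex geometry~\cite{elr} and as
Sard theorems for differences of convex functions~\cite{pz}.

\noindent{\em Nearly Flat Segments}

For arbitrary convex $f$, define the mean density and the mean value of
$\partial n/\partial\mu$ by
\begin{eqnarray}
\bar n(\lambda)&=&[f(b,\lambda)-f(a,\lambda)]/\Delta,\nonumber\\
\bar\chi&=&\frac{1}{\Lambda\Delta}\int_L
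[\partial_\mu^-f(b,\lambda)-\partial_\mu^+f(a,\lambda)]\,d\lambda .
\label{eq:chi}
\end{eqnarray}
Then
\begin{equation}
\int_L\left|\frac{d\bar n}{d\lambda}\right|d\lambda
\le(\Lambda U\bar\chi)^{1/2}.
\label{eq:near}
\end{equation}
For smooth $f$, convexity gives
$f_{\mu\lambda}^2\le f_{\mu\mu}f_{\lambda\lambda}$. By the Schwarz
inequality the left side of Eq.~(\ref{eq:near}) is at most
\begin{equation}
\frac{1}{\Delta}\Big(\int\!\!\int f_{\mu\mu}\Big)^{1/2}
\Big(\int\!\!\int f_{\lambda\lambda}\Big)^{1/2}
\le\frac{1}{\Delta}(\Lambda\Delta\bar\chi)^{1/2}(\Delta U)^{1/2}.
\end{equation}
In general, apply this to a mollification of $f$ on the smaller interval
$[a+\eta,b-\eta]$. As the mollification is removed, the limiting slopes at
the ends of this interval lie between $\partial_\mu^+f(a,\lambda)$ and
$\partial_\mu^-f(b,\lambda)$. Total variation is lower semicontinuous under
pointwise limits. Removing the mollification and then letting $\eta\to0$
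proves Eq.~(\ref{eq:near}).

\section{The Hall Conductance}

\subsection{A jump at a single field}
\label{sec:single}

{\em Suppose that at one value of $B$ the continuum model has a density
plateau with filling factor $\nu$. Then for all $\mu$, $\mu_1$ and $\mu_2$
in the plateau}
\begin{equation}
\sigma=\nu,\qquad
\left.\frac{\partial n}{\partial B}\right|_\mu=\frac{\nu}{\Phi_0}.
\label{eq:main}
\end{equation}
{\em If $M$ is discontinuous at this field, the first equality holds for
each of its one-sided values.}

By Sec.~\ref{sec:scaling} we may apply the result on one flat segment to
$P+C\ell^2$. The term $\partial^\pm_\ell P$ in Eq.~(\ref{eq:m}) is then the
same at $\mu_1$ and $\mu_2$, while $P$ changes by $\nu(\mu_2-\mu_1)$. This
gives $\sigma=\nu$. Eq.~(\ref{eq:littleo}) shows that the filling factor at
a nearby field $B'$ is $\nu+o(B'-B)$, which gives the second equality.

We have not assumed that the plateau survives at any other field, and the
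result is exact for every Hall voltage which fits within the plateau. It
follows that in this model an insulator with $\sigma=0$ and $n>0$ cannot
have a chemical potential jump. Some restriction on the potential is
necessary. An ordinary band insulator has a jump and $\sigma=0$, but its
periodic potential cannot be rescaled as in Sec.~\ref{sec:scaling}.

\subsection{Accuracy when the compressibility is not zero}
\label{sec:accuracy}

Thermal activation and the tails of the disorder distribution are expected
to round the plateau. The next statement makes no assumption about the
phase of the system. Fix $\mu_1<\mu_2$ and a compact interval $J$ of
positive fields. Let $\bar\nu(B)$ be the filling factor averaged over
$[\mu_1,\mu_2]$. Let $\bar\chi$ be the mean of $\partial\nu/\partial\mu$
over this interval and over the corresponding range of $\ell$, as in
Eq.~(\ref{eq:chi}).

{\em For the continuum model at any temperature,}
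\begin{equation}
\int_J|\sigma(B)-\bar\nu(B)|\,\frac{dB}{B}
=\int_J\left|\frac{d\bar\nu}{dB}\right|dB\le C\,\bar\chi^{1/2}.
\label{eq:accuracy}
\end{equation}
{\em The constant depends on the model and on $J$, and is uniform for
$\mu_1$, $\mu_2$ and $T$ in bounded sets.}

The difference between the pressures per unit area at $\mu_2$ and $\mu_1$
is $(\mu_2-\mu_1)B\bar\nu/\Phi_0$, which is a Lipschitz function of $B$.
Eq.~(\ref{eq:sigma}) therefore gives $\sigma=\bar\nu+B\,d\bar\nu/dB$ for
almost every $B$. The inequality is Eq.~(\ref{eq:near}) applied to
$P+C\ell^2$. The Lipschitz constant is uniform because this function is
convex and uniformly bounded on a slightly larger rectangle.

For example, if $\bar\chi$ is activated with energy $E_a$, then both the
drift of the filling factor across $J$ and the mean error in the Hall
conductance are at most of order $\exp(-E_a/2T)$.

\section{Rigidity of the Incompressible Density}

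\subsection{Deformations which preserve the jump}
\label{sec:rigid}

Eq.~(\ref{eq:main}) amounts to quantization only if $\nu$ cannot be tuned.
The following statement holds for any system of the kind considered in
Sec.~\ref{sec:regular}.

{\em As a regular parameter $\lambda$ runs over an interval, the densities
of all the plateaus which occur form a set of Hausdorff dimension at most
$1/2$. If a continuous path $\mu(\lambda)$ lies inside a plateau for every
$\lambda$, then the density along the path is constant.}

The first part was proved in Sec.~\ref{sec:convex}. (An endpoint of the
interval adds only countably many plateaus.) For the second part, note that
$p$ is continuous, convex in $\mu$, and differentiable in $\mu$ at each
point of the path. The density along the path is therefore continuous. Its
range is an interval contained in a set of measure zero, so it is a single
point. No lower bound on the widths of the plateaus is needed.

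In the continuum model we can take $\lambda=\ell$, and the filling factor
is then independent of $B$ for as long as the jump can be followed. We can
also interpolate linearly between two functions $F$, or between two
interactions which differ by at most $C(1+r)^{-3}$. These parameters are
regular by Eqs.~(\ref{eq:cells}) and (\ref{eq:apriori}). Combining this
with Eq.~(\ref{eq:main}) gives the following conclusion.

{\em The Hall conductance of the continuum model is unchanged by any
sequence of such changes of field, interaction and disorder along which the
chemical potential stays inside a density plateau.}

Thus a jump at $\nu=1/3$ stays at exactly $1/3$, with $\sigma=1/3$, through
any transition at which only neutral excitations become gapless.

There is also a consequence for the vector space of interactions pictured
in Ref.~\cite{macd}. Take any separable normed space of couplings which
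enter $H$ linearly and for which $p$ is finite. Call a filling factor
{\em robust} if it occurs in an open ball of couplings and chemical
potentials, every point of which lies inside a plateau. The filling factor
is constant along each line segment in such a ball, and each ball contains
a point of a fixed countable dense set. Hence {\em only countably many
filling factors are robust.}

\subsection{The unscreened Coulomb gas}

For the clean electron gas with a neutralizing background, the energy need
not be convex in the density. Incompressibility then means a local cusp. In
magnetic units the Hamiltonian at filling factor $\nu$ is $K+\gamma W_\nu$.
Here $W_\nu$ is the Coulomb energy, including the background, and
$\gamma=(e^2/\ell)/\hbar\omega_c\propto B^{-1/2}$ measures Landau level
mixing.

Let $\epsilon(\nu,\gamma)$ be the lower limit, as $N_\phi\to\infty$, of the
ground state energy per flux quantum. It is concave in $\gamma$. It is also
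locally bounded below. To see this, split $1/r$ into $(1-e^{-r})/r$, which
is positive definite and bounded, and $e^{-r}/r$, which is positive and
integrable. This gives $W_\nu\ge-C(1+\nu)N$.

I say that there is a cusp at $\nu$ if the lower limit $\mu^+$ of the right
difference quotients of $\epsilon$ exceeds the upper limit $\mu^-$ of the
left difference quotients.

{\em The filling factors at which the Coulomb gas has a cusp, for at least
one value of $B$, form a set of Hausdorff dimension at most $1/2$. A cusp
whose position depends continuously on $B$ has a constant filling factor.}

Given a cusp at $(\nu,\gamma)$, choose rational numbers
$\mu^-<a<b<\mu^+$. There is an interval $I$ around $\nu$, with rational
endpoints, on which $\mu\nu'-\epsilon(\nu',\gamma)$ is maximized at
$\nu'=\nu$ for every $\mu\in[a,b]$. The function
\begin{equation}
f_I(\mu,\gamma)=\sup_{\nu'\in I}\,[\mu\nu'-\epsilon(\nu',\gamma)]
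\end{equation}
is finite and jointly convex, and it has a flat segment of slope $\nu$.
There are only countably many intervals $I$, so the first part follows from
Sec.~\ref{sec:convex}. The second follows because a set of measure zero
contains no interval.

\subsection{Lattice electrons}

Consider electrons on a square lattice with bounded, finite-range, periodic
hopping, potentials and density-density interactions. The field enters
through Peierls phases. Sec.~\ref{sec:single} does not apply, but
Sec.~\ref{sec:rigid} can be used at each fixed $B$.

{\em Suppose that for every $B$ in an interval two lattice models are
joined by a smooth path along which the chemical potential stays inside a
density plateau. Then they have the same $n(B)$, and hence the same Hall
conductance $\Phi_0\,\partial n/\partial B$.}

For non-interacting electrons with $\mu$ in a spectral gap this derivative
is an integer, the Chern number~\cite{streda,tknn}. That integer therefore
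survives interactions of any strength for as long as the plateau does.

We can also show that the Hall conductance is independent of field without
using a reference system. Call a field profile {\em striped} if it depends
periodically on one coordinate and not on the other. Uniform fields are
included.

{\em Suppose that a fixed interval of $\mu$ is a density plateau for every
striped profile with values in an interval $J$. Then for uniform fields in
$J$}
\begin{equation}
n(B)=\sigma B/\Phi_0+s,
\label{eq:wannier}
\end{equation}
{\em where $\sigma$ and $s$ are constants.}

Take $B_1,B_2\in J$, with mean $\bar B$. Let the field alternate between
$B_1$ and $B_2$ on stripes of width $d$, a multiple of the period of the
model. The vector potential can be chosen to differ from that of the
uniform field $\bar B$ by a bounded periodic function. The amplitude of
this difference is a regular parameter, and all the intermediate profiles
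take values in $J$. By Sec.~\ref{sec:rigid}, the striped system has density
exactly $n(\bar B)$ for every $d$.

Now remove all terms in the Hamiltonian which connect different stripes.
This changes the pressure by $O(1/d)$, both for the striped system and for
the uniform systems at $B_1$ and $B_2$. Each isolated stripe is gauge
equivalent to a stripe of one of the uniform systems. The pressure of the
striped system therefore tends to $[p(\mu,B_1)+p(\mu,B_2)]/2$ as
$d\to\infty$. Comparing slopes on the common plateau gives
\begin{equation}
n(\bar B)=\frac{1}{2}\,[n(B_1)+n(B_2)].
\end{equation}
A bounded function with this property is affine, which proves
Eq.~(\ref{eq:wannier}). This extends Wannier's linear law~\cite{wannier} to
interacting systems with no neutral gap.

\section{What is not proved}

I have not shown that a jump exists for any new interaction. The dimension
bounds and Eq.~(\ref{eq:accuracy}) are unconditional, while the other
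results take a density plateau as their hypothesis. The conductance
throughout is the equilibrium quantity in Eq.~(\ref{eq:streda}), and I have
not identified it with the Kubo conductance when neutral excitations are
gapless. A mobility gap with a finite density of localized states is
covered only by the estimate in Eq.~(\ref{eq:accuracy}).

The gapped theorems~\cite{hm,bbdf} also show that the conductance is
rational. The present results give that conclusion only when a rational
value is known somewhere along the path. In the generality of
Sec.~\ref{sec:rigid}, rationality of the density is false, as the following
variant of a construction from the theory of lattice gases~\cite{israel}
shows.

Fix any $\alpha\in(0,1)$, and consider classical occupation numbers on
squares of sides $1=L_0<L_1<\cdots$, each dividing the next. Let $d_k$ be
the absolute difference between $\alpha$ and the mean occupation of the
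$k$-th square. Define $h_0=d_0$ and
\begin{equation}
h_{k+1}=\max(\bar h_k-e_k,\;d_{k+1}).
\end{equation}
Here $\bar h_k$ is the average of $h_k$ over the subsquares, and $e_k$ is
its expectation when sites are occupied independently with probability
$\alpha$. By the law of large numbers we can choose the $L_k$ so that
$e_k\le2^{-k}$. Since $\bar h_k\ge d_{k+1}$, we have
$|h_{k+1}-\bar h_k|\le e_k$. The translates of
$h_0+\sum_k(h_{k+1}-\bar h_k)$ therefore sum to a Hamiltonian with bounded
energy per site. In a translation-invariant state of density $n$ this
energy is $\lim_k\langle h_k\rangle\ge|n-\alpha|$, and it vanishes for the
independent distribution. There is thus a plateau at density $\alpha$.

This example needs many-body forces of unbounded range. Whether short-range
pair interactions can produce a jump at an irrational filling factor is not
settled here.

\end{document}
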